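\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{bm}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\de}{{\rm d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Secular logarithms from loops in de Sitter spacetime:\\ Exact degree, sign, and leading coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Loops attached to a single vertex do not change the time dependence of massless scalar correlators in de Sitter spacetime, provided that their infrared divergences are subtracted in a de Sitter-invariant way. It has been proposed that the same holds for all loops, so that a diagram with $V$ vertices grows at most as $[\ln a(t)]^V$. We show that this is false, and we determine the true growth of every diagram with two or more external legs, at a fixed but arbitrary Pauli-Villars cutoff. Subdiagrams hanging from one vertex are constant factors. Once they are removed, a diagram with $V$ vertices and $L$ loops grows exactly as $[\ln a(t)]^{V+L}$ at generic external momenta. Its leading coefficient is independent of the regulators, has sign $(-1)^L$, and never vanishes. For the power spectrum, we obtain this coefficient in closed form by counting orderings of the lines of the diagram. In $\lambda\varphi^4$ theory, the leading logarithms cannot cancel between diagrams, or against counterterms, at any order.
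\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast an arbitrary loop diagram of a massless scalar grows at late times in de Sitter space, when its infrared divergences are subtracted without breaking the isometries. At tree level, a momentum-space correlator with $V$ vertices grows as $[\ln a(t)]^V$. With a comoving infrared cutoff, each loop is known to supply a further logarithm~\cite{TW,BaSu}. Is this extra growth an artifact of the cutoff?

Huenupi, Hughes, Palma and Sypsas~\cite{HHPS} showed that for single-vertex diagrams it is. With an invariant regulator, all their loops are constants and can be absorbed into the couplings. These authors suggested that loops also leave the leading power of $\ln a(t)$ unchanged when there are several vertices. Palma, Sypsas and Tapia~\cite{PST} later argued for this in general. Their Eq.~(10) allows $V$ logarithms, whatever the number of loops.

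Work on the sphere points in the other direction. There, the infrared divergence resides in a single mode, which can be separated from the propagator~\cite{Raj,BeMo}. Hollands~\cite{Hol} proved that the resulting diagrams, continued to de Sitter space, grow at most polynomially in time, with an unspecified power. The closest work to ours is that of Beneke and Sanfilippo~\cite{BeSa}. They computed the leading position-space logarithm of the two-point chain diagrams and of four two-point diagrams with loops, and observed a pattern in the powers and signs. Their examples already contain loop-induced logarithms. They note that no general formula is available for diagrams with loops.

Here we treat all diagrams and all $n$-point functions with $n\geq2$. We find a dichotomy. A loop that belongs to a subdiagram hanging from one vertex contributes no logarithm, which extends the result of Ref.~\cite{HHPS}. Every other loop contributes exactly one.

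The argument has three parts. First, we reduce the leading term of a diagram to a polynomial integral over the times of its vertices. This uses trees of retarded propagators, as in Refs.~\cite{BaSu,GGRZ}. However, de Sitter invariance also requires vertices in the remote past, which contribute at the same order and with alternating signs. Second, we show that these vertices can never cancel the leading term. Third, for two external legs, we evaluate the integral in closed form.

\section{Correlation functions} \label{sec:correlators}

We set $H=1$, write $\de s^2=-\de t^2+e^{2t}\de\bx^2$, and evaluate correlators at the time $t=N\equiv\ln a$. The potential $\mathcal V(\varphi)=\sum_n\lambda_n\varphi^n/n!$ is treated as a perturbation. In terms of the embedding coordinates
\begin{align}
X^0&=\sinh t+\tfrac12e^t\bx^2, \qquad \boldsymbol X=e^t\bx, \nonumber\\
X^4&=\cosh t-\tfrac12e^t\bx^2,
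\end{align}
an invariant propagator is a function of $Z=X\cdot X'$. Two constants will recur:
\be
\Omega={\rm Vol}(S^4)=\frac{8\pi^2}{3},\qquad \gamma=\frac1{8\pi^2}=\frac{1}{3\Omega}.
\ee

The Bunch-Davies propagator for a small mass $m$ is
\begin{align}
G_m(Z)&=\frac1{\Omega m^2}+\hat G(Z)+\mathcal O(m^2),\\
\hat G(Z)&=\gamma\left[\frac1{1-Z}-\ln\frac{1-Z}{2}-\frac73\right].
\end{align}
The pole is the infrared divergence that Ref.~\cite{HHPS} subtracts from each loop. We subtract it from every line, leave an arbitrary real constant $c$ in its place, and let $m\to0$. In the ultraviolet we use Pauli-Villars fields of fixed masses $M_j$. Each line then carries
\be
W(Z)=\hat G(Z)+c+\sum_jC_jG_{M_j}(Z).
\ee
This function is analytic off the cut $[1,\infty)$ and real for $Z<1$. We take enough regulator fields for it to be continuously differentiable up to either side of the cut. Since massive propagators decay as powers of $|Z|$, there is a real constant $w$ such that
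\be \label{W-bound}
|W(Z)+\gamma\ln(-Z)-w|\leq C_\alpha|Z|^{-\alpha}
\ee
for all $Z$ and all sufficiently small $\alpha>0$. We will use no other property of $W$.

Let $\Gamma$ be a connected diagram with $n\geq2$ external points $x_i=(N,\bx_i)$, each with one leg. Suppose it has $V\geq1$ vertices, $L$ loops, and $I$ lines, legs included. Then
\be
V+L=I-n+1 .
\ee
We write its contribution to the correlator as $A_\Gamma\prod_v(-\lambda_v)/S_\Gamma$, where $S_\Gamma$ is the symmetry factor and $A_\Gamma$ is the integral of the product of propagators.

For $m>0$, and with Pauli-Villars regulators, each in-in diagram of the flat chart equals the analytic continuation of the same diagram on the sphere~\cite{HMM,KT}. It can therefore be computed on the standard Hartle-Hawking contour (see, e.g., Ref.~\cite{KS}). This is the sphere, cut along its equator, with two copies of the Lorentzian region $X^0>0$ inserted. On this contour the vertices have a bounded range, so the subtraction and the limit $m\to0$ can be carried out in the integrand. This defines $A_\Gamma$, which is de Sitter invariant. Appendix~\ref{app:feynman} gives the rules.

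Let the \emph{core} $\Gamma^\circ$ be the union of all self-avoiding paths that join two different external points. The rest of $\Gamma$ consists of subdiagrams without external legs, each attached at a single vertex. Such a subdiagram is an invariant function of one point, and hence a constant. Thus
\be \label{core}
A_\Gamma=K_\Gamma A_{\Gamma^\circ},
\ee
with $K_\Gamma$ independent of time and position. The loops resummed in Ref.~\cite{HHPS} are all contained in $K_\Gamma$. From now on, we may assume that $\Gamma=\Gamma^\circ$.

We call the external momenta \emph{generic} if no proper, nonempty subset of them adds up to zero. The Fourier transform $\tilde A_\Gamma$ will always be smeared with a smooth window function of compact support in the generic region. Given a tree $T$ with nodes $1,\dots,n$ and a link $\ell$ of $T$, let $q_\ell$ be the modulus of the sum of the $\bk_i$ on one side of $\ell$. Our main result is the following.

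\medskip
\noindent\textbf{Theorem 1.} \emph{For every diagram equal to its core, as $N\to\infty$,}
\begin{align} \label{main}
\tilde A_\Gamma={}&(2\pi)^3\delta^{(3)}(\boldsymbol K)\bigg[\Big(\frac N3\Big)^{V}(-\gamma N)^L\sum_Tc_T\prod_{\ell\in T}\frac1{2q_\ell^3}\nonumber\\
&\qquad\qquad\quad+P_\Gamma(N)+\mathcal O(e^{-\epsilon N})\bigg],
\end{align}
\emph{where $\boldsymbol K=\sum_i\bk_i$, $\epsilon>0$, and $P_\Gamma$ is a polynomial in $N$ of degree less than $V+L$, with momentum-dependent coefficients. The numbers $c_T$, given by Eq.~\eqref{cT} below, are rational and do not depend on $c$ or $M_j$. They are all nonnegative, and at least one is positive.}
\medskip

We derive Eq.~\eqref{main} in Sec.~\ref{sec:basic} and prove the positivity in Sec.~\ref{sec:sign}.

\section{Basic strategy} \label{sec:basic}

Call a point \emph{late} if $X^0+X^4>1$, that is, if $t>0$. All other points of the contour, including the Euclidean ones, are \emph{early}. We split each vertex integral into these two regions.

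Summing over the two Lorentzian branches turns every line between Lorentzian points into a symmetric propagator $F$ or a retarded propagator $R$. An odd number of retarded lines must leave each Lorentzian vertex towards its future (Appendix~\ref{app:feynman}). Number the lines once and for all, and call the first retarded line leaving a late vertex $v$ its \emph{parent line}. Following parent lines leads to a unique external point $x_i$. We then say that $v$ lies on \emph{arm} $i$, at \emph{height} $t_v$. By causality,
\be
\bx_v=\bx_i+e^{-t_v}\by_v,\qquad|\by_v|<1,\qquad0<t_v<N,
\ee
and the volume element is $\de t_v\,\de^3y_v$. The point $x_i$ itself lies on arm $i$, with height $N$ and $\by=0$. Early vertices are assigned to a common \emph{root}, at height zero.

The diagram is thereby mapped onto a star with $n$ arms of length $N$. Let $d_e$ be the distance on this star between the ends of a line $e$, whose heights are $t$ and $t'$. It equals $|t-t'|$ if the ends are on the same arm, and $t+t'$ otherwise. We write every nonretarded line with at least one late end as
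\be \label{split}
-\gamma d_e+\beta_e ,
\ee
which defines $\beta_e$, and expand the product. In a given term, a line is \emph{soft} if it carries $-\gamma d_e$. It is \emph{marked} if it is neither soft nor a parent line. In particular, additional retarded lines and lines between two early vertices are marked. Let $j$ be the number of marked lines and $p$ the number of late vertices.

\subsection{Dependence on the external positions}

The early vertices fall into connected sets, which we call \emph{blocks}. Integrating a block over the early part of the contour gives a function $B(X_1,\dots,X_s)$ of the late points to which it is attached. This function does not depend on the branches of those points, because no early point lies in the future of a late one.

Although the contour is not invariant under comoving translations, $B$ is. Indeed, the block together with its attached lines is itself a diagram, whose complete amplitude is invariant. That amplitude equals $B$ plus terms with at least one late vertex. These terms are integrals, over the invariant region $t>0$, of propagators and smaller blocks. The claim follows by induction on the size of the block.

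A marked line from a late point $X_a$ to a block is the full line plus $\gamma t_a$. A block with some soft and some marked lines is therefore a linear combination of functions $B$ with some attached lines deleted, and the coefficients depend only on the heights. Hence it is translation invariant, and it depends on comoving positions only through the late ends of its marked lines.

Say that two arms are linked if a marked line joins them, or if both send marked lines to the same block. Soft lines, and lines within one arm, do not depend on the $\bx_i$. If the links fail to connect all $n$ arms, the term is invariant under translating a proper subset of the $\bx_i$. Its Fourier transform then vanishes at generic momenta.

A marked line between two arms reduces the number of connected sets of arms by at most one. A block attached by $j'\geq1$ marked lines reduces it by at most $j'-1$. Every surviving term therefore has
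\be \label{j-bound}
j\geq n-1 .
\ee
Equality requires that all marked lines join different arms and form a tree on them.

\subsection{Time integrals}

Fix the order $N>t_1>\dots>t_p>0$ of the late heights. Let $g_0,\dots,g_p$ be the successive gaps in this sequence, which add up to $N$. In Appendix~\ref{app:proof} we show that each $\beta_e$, and each retarded line with a late end, has the form
\be \label{remainder}
b_e+r_e+r_e' .
\ee
Here $b_e$ is independent of the heights. Each of the remainders $r_e$ and $r_e'$ depends on the heights only through a nonempty set of gaps, and decays exponentially in their sum. The decay holds in a norm that controls the integral of the whole product over all other variables. The values that we need are
\be \label{b-values}
b_e=\begin{cases}
2\pi\gamma & \text{parent line},\\
-\gamma\ln(\bx_{ik}^2/2)+w & F\text{ between arms } i\neq k,\\
0 & R\text{ between arms } i\neq k,
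\end{cases}
\ee
with $\bx_{ik}=\bx_i-\bx_k$.

Insert Eq.~\eqref{remainder}, expand, and integrate over everything except the gaps. Each term is then a polynomial of degree $I-p-j$ in the gaps, coming from the soft lines, times a function that depends on $q\geq0$ of the gaps and decays exponentially in each of them. If $q=p+1$, the term is exponentially small in $N$. Otherwise, integrate first over the other $p+1-q$ gaps. Their sum is fixed, so this raises the degree by $p-q$. The remaining $q$ integrals can be extended to infinity with an exponentially small error. Up to this error, the result is a polynomial in $N$ of degree at most
\be
I-j-q\leq I-n+1=V+L .
\ee

The maximal degree requires $q=0$ and equality in Eq.~\eqref{j-bound}. In that case:
\begin{itemize}
\item The marked lines are $n-1$ symmetric propagators forming a tree $T$ on the arms. We call them \emph{hard}. By Eq.~\eqref{b-values}, the Fourier transform of each is $4\pi^2\gamma/q_\ell^3=1/(2q_\ell^3)$.
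\item Each late vertex has only one retarded line towards its future. Its $\by$ integral gives $2\pi\gamma\cdot4\pi/3=1/3$.
\item Each block is a single vertex with only soft lines. Its two Lorentzian branches cancel, and the sphere gives $\Omega=1/(3\gamma)$.
\end{itemize}
With $\rho$ vertices at the root there are $L+\rho$ soft lines. The constants therefore combine into $3^{-V}\gamma^L$, whatever the value of $\rho$.

To summarize, define a \emph{placement} of $\Gamma$ as follows. Put each vertex either at the root or on an arm, at a height in $(0,N)$. Give each vertex on an arm a parent line to a higher point of the same arm. Choose $n-1$ hard lines that join the arms into a tree $T$, and declare all other lines soft. We have proved Eq.~\eqref{main}, with
\be \label{cT}
c_T\,N^{V+L}=(-1)^L\!\!\sum_{\substack{\text{placements}\\ \text{with tree }T}}\int\prod_v\de t_v\prod_{e\ \rm soft}(-d_e).
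\ee
These are integrals of integer polynomials over simplices, so $c_T$ is rational. Neither $c$ nor $M_j$ appears.

\section{Sign of the leading term} \label{sec:sign}

A placement with $\rho$ vertices at the root enters Eq.~\eqref{cT} with the sign $(-1)^\rho$, so cancellations do occur. We now regroup the sum into nonnegative terms. We may discard placements in which two root vertices are adjacent, since the line between them has $d_e=0$.

Call a vertex \emph{low} if it is lower than all its neighbors and carries no hard line. Root vertices are low. Two low vertices are never adjacent, and a low vertex is never the upper end of a parent line. Fix the set of low vertices, the hard lines, and the arms, heights and parent lines of all other vertices. The low vertices can then be summed over independently.

Consider one of them, $v$. Let $h_e$ be the height of the other end of a line $e$ at $v$, and let $h=\min_eh_e$. The vertex is either at the root, or at a height $u<h$ on the arm selected by its parent line $e$. Its total contribution is
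\be \label{Mv}
\mathcal M_v=\sum_e\int_0^h\de u\prod_{e'\neq e}(h_{e'}\mp u)-\prod_eh_e .
\ee
The upper sign applies if $e'$ ends on the same arm as $e$, and the lower sign otherwise. If all signs are upper ones, the summed integrand is $-\partial_u\prod_e(h_e-u)$, and $\mathcal M_v=0$. Any lower sign increases it. Hence
\be \label{M-sign}
\mathcal M_v\geq0,
\ee
with equality if and only if all neighbors of $v$ lie on one arm. The other soft lines contribute factors $d_e\geq0$, so $c_T\geq0$ for every $T$.

It remains to exhibit one positive contribution. This is where we use $\Gamma=\Gamma^\circ$. Choose a spanning forest of $\Gamma$ with one external point in each tree, and put the tree containing $x_i$ on arm $i$. If this tree contains a vertex, form a graph $\Gamma_i$ by merging everything outside arm $i$ into one point $*$ and adding a line from $x_i$ to $*$.

The graph $\Gamma_i$ remains connected when any one point is removed. If we remove $*$, the tree connects the rest. If we remove another point, every remaining vertex is still joined to $x_i$ or to $*$, because it lies on a self-avoiding path between two external points of $\Gamma$.

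We can thus apply the $st$-numbering theorem~\cite{LEC}. It states that the points of a 2-connected graph can be ordered, with the two ends of a given line as the highest and the lowest, so that every other point has both a higher and a lower neighbor. Take $x_i$ highest and $*$ lowest, and assign generic heights on arm $i$ in this order. Every vertex then has a higher neighbor on its own arm, which provides a parent line. It also has either a lower neighbor on its own arm or a neighbor on another arm. Finally, since $\Gamma$ is connected, we can choose hard lines forming some tree $T$.

In this placement every low vertex has neighbors on at least two arms, so all factors $\mathcal M_v$ are positive. The same holds for nearby heights. Therefore $c_T>0$, which completes the proof of Theorem~1.

\section{Power spectrum} \label{sec:power}

For $n=2$ there is only one tree $T$, and its coefficient has a closed form. Let $E(\Gamma)$ be the number of ways to orient the lines of $\Gamma$ and list them in order, subject to two rules:
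\begin{enumerate}
\item[(i)] The leg of $x_1$ points into the diagram, and the leg of $x_2$ points out of it.
\item[(ii)] Every vertex has at least one incoming and one outgoing line, and all its incoming lines are listed before all its outgoing lines.
\end{enumerate}
Parallel lines are regarded as distinct.

\medskip
\noindent\textbf{Theorem 2.} \emph{The leading term of a two-point diagram equal to its core, divided by the free spectrum $(2\pi)^3\delta^{(3)}(\boldsymbol K)/2k^3$, is}
\be \label{two-point}
\frac{E(\Gamma)}{(V+L)!}\left(\frac{2N}{3}\right)^{V}\left(-\frac{N}{4\pi^2}\right)^{L}.
\ee
\medskip

To prove this, let $J(N_1,N_2)$ be the sum of integrals in Eq.~\eqref{cT}, without the prefactor $(-1)^L$, for two arms of lengths $N_1$ and $N_2$. If $N_2=0$, the second arm consists of $x_2$ alone. We first show that $J$ depends only on $N_1+N_2$.

Give each line an independent random length $s_e$, with density $\Delta_ee^{-\Delta_es_e}$. Let $D$ be the length of the shortest path from $x_1$ to $x_2$. When $D=N_1+N_2$, put a vertex $v$ on arm $i$ at height $N_i-{\rm dist}(x_i,v)$ if this number is positive, and otherwise at the root. Shortest paths are almost surely unique. The last line of the shortest path from $x_i$ to $v$ serves as the parent line of $v$. The shortest path from $x_1$ to $x_2$ changes arms along one line, which serves as the hard line. These lines have $s_e=d_e$, and all others have $s_e>d_e$.

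Conversely, take a placement and lengths obeying these conditions. No path is shorter than the distance between its ends on the star, and the parent and hard lines attain this bound. So $D=N_1+N_2$, and the construction returns the same placement. The change of variables from the lengths of the parent and hard lines to the heights and $D$ has unit Jacobian. The probability density of $D$ at $N_1+N_2$, divided by $\prod_e\Delta_e$, is therefore
\be
\sum_{\rm placements}\int\prod_v\de t_v\prod_{e\ \text{not soft}}e^{-\Delta_ed_e}\prod_{e\ \rm soft}\frac{e^{-\Delta_ed_e}}{\Delta_e}.
\ee
The term of order zero in every $\Delta_e$ is $J(N_1,N_2)$. Hence $J(N,N)=J(2N,0)$.

In $J(2N,0)$ the hard line is the leg of $x_2$, and all neighbors of a low vertex lie on the first arm. By Eq.~\eqref{M-sign}, placements with a low vertex cancel. In those that remain, no vertex is at the root, and every vertex has both a higher and a lower neighbor. Orient all lines downwards and attach a number $\sigma_e$ to each:
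\begin{itemize}
\item for the hard line, $\sigma_e=0$;
\item for a parent line, $\sigma_e$ is the height of its lower end;
\item for a soft line, $\sigma_e$ is integrated between the heights of its ends, which reproduces the factor $d_e$.
\end{itemize}
At each vertex, the incoming values of $\sigma_e$ then exceed the outgoing ones. Conversely, any orientation and values with this property, and with lines both entering and leaving each vertex, determine the placement. The height of a vertex is its smallest incoming $\sigma_e$, and the line that attains it is the parent line.

Sorting the lines by decreasing $\sigma_e$ gives precisely the lists counted by $E(\Gamma)$, in all of which the leg of $x_2$ comes last. Each list corresponds to a simplex of volume $(2N)^{I-1}/(I-1)!$. Since $I-1=V+L$, we obtain
\be
c_T=\frac{2^{V+L}E(\Gamma)}{(V+L)!},
\ee
which proves Eq.~\eqref{two-point}.\footnote{The last step is Stanley's computation of the volume of an order polytope~\cite{Stanley}. Cancellations that leave only acyclic orientations are familiar from network reliability~\cite{SP,CP}. Expansions of Feynman diagrams over forests of time-ordered vertices also occur in stochastic quantization~\cite{BCG}.}

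The results of Ref.~\cite{BeSa} provide an independent check, since they were obtained from differential equations and without Pauli-Villars fields. In four dimensions they all have the form
\be
A_\Gamma\simeq(-1)^{L+1}\,\Omega^V\gamma^I\,\frac{E}{I!}\,\ln^I|Z| ,
\ee
whose equal-time Fourier transform has the leading term~\eqref{two-point}. Their values are $E=1$ for chains, $2$ for the bubble, $6$ for the sunset, $2$ for a bubble followed by a mass insertion, and $3$ for a bubble with an insertion on one of its lines. Rules (i) and (ii) give the same numbers.

The rules apply equally to diagrams that cannot be built from products and convolutions. An example is the two-loop kite, a cubic bubble whose two sides are joined by a further line. That line has two possible orientations, each with $11$ lists, so $E=22$.

\section{Discussion} \label{sec:discussion}

We now apply these results to the question raised in Refs.~\cite{HHPS,PST}.

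\subsection{One and two vertices}

For $V=1$, the core is a contact diagram. The vertex lies on one arm, all other legs are hard, and $c_T=1$. Equations~\eqref{core} and~\eqref{main} then reproduce the superhorizon correlator of Ref.~\cite{HHPS}, including its coefficient.

Next, take two vertices joined by $L+1$ lines. Let $\mathcal A$ and $\mathcal B$ be their nonempty sets of external legs, and let $q$ be the momentum flowing between them. Neither vertex can be at the root, since its legs could then not be hard.

If both vertices lie on one arm, any of the $L+1$ lines can be the parent line of the lower one. This gives
\be
(L+1)\int_0^1\!\de u\int_0^u\!\de u'\,(u-u')^L=\frac1{L+2}.
\ee
If they lie on different arms, any of these lines can be hard. This gives
\be
(L+1)\int_0^1\!\de u\int_0^1\!\de u'\,(u+u')^L=\frac{2^{L+2}-2}{L+2}.
\ee
Summing over the arms, we find
\begin{align} \label{two-vertex}
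\tilde A_\Gamma\simeq{}&(2\pi)^3\delta^{(3)}(\boldsymbol K)\,\frac{(-\gamma)^LN^{L+2}}{9(L+2)\,2^{n-1}\,k_1^3\cdots k_n^3}\nonumber\\
&\times\bigg[\sum_ik_i^3+\frac{2^{L+2}-2}{q^3}\sum_{i\in\mathcal A}k_i^3\sum_{l\in\mathcal B}k_l^3\bigg].
\end{align}
For $L=0$ this is the tree-level exchange. For $L=1$ and $n=4$, it shows that the one-loop trispectrum of $\lambda\varphi^4$ theory has three logarithms, although it has only two vertices.

\subsection{Sums of diagrams and counterterms}

Consider $\mathcal V=\lambda\varphi^4/4!$ and a connected $n$-point function at order $\lambda^V$. Allow arbitrary constant counterterms: a mass of order $\lambda$, a quartic coupling of order $\lambda^2$, and a rescaling of the field.

Diagrams without counterterms have $I=2V+n/2$ lines and $L=V+1-n/2$ loops. A diagram with a counterterm has fewer lines, and so does the core of a diagram with $\Gamma\neq\Gamma^\circ$. By Theorem~1, these have lower degree. The remaining diagrams share the same $V$ and $L$, so their leading terms have the same sign and cannot cancel.

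Such diagrams exist for $n=2$ and every $V\geq2$, and for even $n\geq4$ and every $V\geq n/2-1$. To see this, start from the sunset or from a tree, and repeatedly replace a vertex by two vertices joined by two lines. At all these orders, the correlator therefore grows exactly as
\be
\lambda^VN^{\,2V+1-n/2},
\ee
for every choice of the counterterms and of $c$.

For the power spectrum, Theorem~2 gives the leading logarithm at each order:
\begin{align}
\frac{\mathcal P}{\mathcal P_0}&\simeq1+\sum_{V\geq2}\frac{\xi^V}{(2V)!}\sum_{\Gamma=\Gamma^\circ}\frac{E(\Gamma)}{S_\Gamma}\nonumber\\
&=1+\frac{\xi^2}{24}+\frac{\xi^3}{144}+\cdots,\qquad\xi=\frac{\lambda N^2}{6\pi^2}.
\end{align}
We have omitted the term of order $\lambda N$, which a mass counterterm removes. The first correction is the sunset, with $E=6$ and $S=6$. The second is the only three-vertex core, with $E=20$ and $S=4$. The expansion parameter is thus $\lambda N^2$, whereas a count of vertices would suggest $\lambda N$.

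\subsection{Divergent versus finite parts}

The amplitude $A_\Gamma$ is a polynomial in $c$, and the coefficient of $c^j$ is a sum of diagrams with $j$ lines deleted. Components without external points are constants. A diagram whose external points are split among several components vanishes at generic momenta. By Theorem~1, the coefficient of $c^j$ therefore contains at most $V+L-j$ logarithms.

In particular, the terms with $j\geq L$ grow no faster than a tree diagram. If $c$ stands for the unsubtracted infrared divergence, these are the most divergent terms. This agrees with the observation in Ref.~\cite{PST} that the divergent part of a two-vertex loop is proportional to a tree diagram. However, these are among the terms that the subtraction removes. The finite part has the full degree $V+L$. Adding constant multiples of diagrams with deleted or contracted lines cannot alter its leading term, because all such diagrams have fewer lines.

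\section{Conclusions}

We have determined the secular growth of every connected diagram of a massless scalar with invariantly subtracted infrared divergences. The number of logarithms is the number of vertices plus the number of loops in the core of the diagram. The single-vertex diagrams of Ref.~\cite{HHPS} have a core without loops, which is why their growth is that of a tree. The proposed extension to all diagrams fails as soon as the core contains a loop. No comoving cutoff is involved in this conclusion.

The results have three limits. First, the late-time limit is taken at a fixed Pauli-Villars cutoff. The leading coefficients do not depend on that cutoff and agree with the examples of Ref.~\cite{BeSa}, but we have not proved for general diagrams that its removal commutes with $N\to\infty$. Second, we subtract the pole line by line. Expanding a whole diagram in $m^2$ before subtracting is a different prescription, which would give extra logarithms even to the loops of Ref.~\cite{HHPS}. Third, our statements hold order by order. They are compatible with the decay of correlators at fixed positive mass~\cite{MM} and with relaxation to equilibrium after resummation~\cite{SY}. They show that any such resummation must include the loops.

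\appendix

\section{Feynman rules on the contour} \label{app:feynman}

Write the metric as $\de\chi^2+\cos^2\!\chi\,\de\Omega_3^2$, with $X^0=-i\sin\chi$. The contour runs from $\chi=-\pi/2$ to $0$. It then goes up the imaginary axis beyond all external points, returns to $0$, and continues to $\pi/2$. A Lorentzian vertex has weight $i\sigma$ times the invariant volume element, with $\sigma=+1$ on the way up and $\sigma=-1$ on the way down. A Euclidean vertex has weight one.

A line with a Euclidean end carries $W(Z)$. If its other end is Lorentzian, ${\rm Im}\,Z$ has a fixed sign on each hemisphere. For two Lorentzian points, write
\be
W(Z-i0)=F(Z)-\tfrac i2R(Z),
\ee
with $F$ and $R$ real. Note that $R$ vanishes for $Z<1$. The line carries $F-i\sigma R/2$, where $\sigma$ is the branch of the earlier point.

The integrand is continuous along the contour in each vertex, and it is annihilated by a Killing vector acting on all points at once. The action on a vertex is a total divergence, which integrates to zero because the contour has no boundary. Hence $A_\Gamma$ is de Sitter invariant, for any positions and branches of the external points.

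Let $\mathcal U$ be the set of lines joining a Lorentzian vertex to later points. The sum over the branch of this vertex is
\begin{align}
&\sum_{\sigma}i\sigma\prod_{e\in\mathcal U}\Big(F_e-\frac{i\sigma}2R_e\Big)\nonumber\\
&\quad=\sum_{\substack{\mathcal R\subset\mathcal U\\|\mathcal R|\ {\rm odd}}}\Big(-\frac14\Big)^{\frac{|\mathcal R|-1}2}\prod_{e\in\mathcal R}R_e\prod_{e\in\mathcal U\setminus\mathcal R}F_e .
\end{align}
This is the rule used in Sec.~\ref{sec:basic}.

It follows that every Lorentzian vertex lies in the causal past of some $x_i$. A causal curve from an early vertex $Y$ to $x_i$ crosses $t=0$ within unit comoving distance of $\bx_i$. Since $X^0$ increases along this curve, early Lorentzian vertices are confined to
\be \label{range}
0\leq Y^0\leq\tfrac12\big(1+\max_i|\bx_i|\big)^2 .
\ee

\section{Proof of Equation \eqref{remainder}} \label{app:proof}

In position space, the window function is a Schwartz function $f(\bx_1,\dots,\bx_n)$. Let $\mu$ be the measure with weight $|f|$ on the $\bx_i$, on the unit balls of the $\by_v$, and on the early positions, restricted by Eq.~\eqref{range}. Every polynomial in these variables is integrable. We estimate each line in the norm of $L^I(\mu)$. Since there are $I$ lines, H\"older's inequality then bounds the integral of their product. Lines between early vertices are independent of the heights and polynomially bounded, so they need no further discussion.

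For any other line, write $2Z=e^{d}z$, with $d=d_e$. There are three cases.

(a) Both ends lie on one arm, with $t>t'$. Then
\be
z=1+e^{-2d}-|\by'-e^{-d}\by|^2 .
\ee

(b) The ends lie on arms $i\neq k$, with $t>t'$. Then
\be
z=e^{-2t}+e^{-2t'}-|\bx_{ik}+e^{-t}\by-e^{-t'}\by'|^2 .
\ee

(c) One end is at $\bx=\bx_i+e^{-t}\by$ and the other is an early point $Y$. Then
\be
z=Y^4-Y^0+2\bx\cdot\boldsymbol Y+(e^{-2t}-\bx^2)(Y^0+Y^4).
\ee

In each case $z$ is a quadratic polynomial in one integration variable. This is a component of $\by'$ in case (a), and of $\bx_i$ in cases (b) and (c). The leading coefficient is $-1$, $-1$ and $-(Y^0+Y^4)$, respectively. Factorizing the quadratic shows that $|z|^{-\nu}$ is integrable for $\nu<1/2$, uniformly in the roots. In case (c) this leaves a factor $|Y^0+Y^4|^{-\nu}$, which is also integrable. Thus, for $\alpha<1/(4I)$, the function $|z|^{-\alpha}$ times any polynomial is bounded in $L^I(\mu)$. The bound is uniform in the heights and also holds at infinite heights.

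By Eq.~\eqref{W-bound},
\be \label{W-expanded}
W(Z)=-\gamma d-\gamma\ln(-z/2)+w+\mathcal O\big(|z|^{-\alpha}e^{-\alpha d}\big).
\ee
For real $Z$ we use this at $Z-i0$, and take real and imaginary parts to obtain $F$ and $R$. If $z$ and $z'$ lie in the same closed upper or lower half-plane, the corresponding logarithms obey
\be \label{log-holder}
|\ln(-z)-\ln(-z')|\leq C|z-z'|^\alpha\big(|z|^{-\alpha}+|z'|^{-\alpha}\big).
\ee
To see this, set $\delta=|z-z'|/\min(|z|,|z'|)$. For $\delta\leq1/2$ the left-hand side is at most $2\delta$, and in general it is at most $\pi+\ln(1+\delta)$.

In cases (a) and (c), $z$ differs from its limit at $d=\infty$ by $e^{-d}$ times a polynomially bounded quantity. Let $b_e$ be the value of $-\gamma\ln(-z/2)+w$ in this limit. By Eqs.~\eqref{W-expanded} and~\eqref{log-holder}, the remainder $r_e$ has norm $\mathcal O(e^{-\alpha d})$. It depends on the heights only through $d$, and $r_e'=0$.

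In case (b), take the limits in two steps. Sending $t\to\infty$ leaves a remainder $r_e$ of norm $\mathcal O(e^{-\alpha t})$, which depends on $t$ and $t'<t$. Sending next $t'\to\infty$ leaves a remainder $r_e'$ of norm $\mathcal O(e^{-\alpha t'})$, which depends only on $t'$. The quantities $t$, $t'$ and $t-t'$ are sums of consecutive gaps. Each remainder therefore decays in all the gaps on which it depends, as claimed.

Finally, the limiting value of $z$ is $1-|\by'|^2>0$ in case (a), and $-\bx_{ik}^2<0$ in case (b). These values give Eq.~\eqref{b-values}.

\begin{thebibliography}{99}

\bibitem{TW} N.~C.~Tsamis and R.~P.~Woodard, Nucl. Phys. B \textbf{724}, 295 (2005).

\bibitem{BaSu} M.~Baumgart and R.~Sundrum, JHEP \textbf{07}, 119 (2020), arXiv:1912.09502.

\bibitem{HHPS} J.~Huenupi, E.~Hughes, G.~A.~Palma and S.~Sypsas, Phys. Rev. D \textbf{110}, 123536 (2024), arXiv:2406.07610.

\bibitem{PST} G.~A.~Palma, S.~Sypsas and D.~Tapia, ``Confronting infrared divergences in de Sitter: loops, logarithms and the stochastic formalism,'' arXiv:2507.21310.

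\bibitem{Raj} A.~Rajaraman, Phys. Rev. D \textbf{82}, 123522 (2010), arXiv:1008.1271.

\bibitem{BeMo} M.~Beneke and P.~Moch, Phys. Rev. D \textbf{87}, 064018 (2013).

\bibitem{Hol} S.~Hollands, ``Massless interacting quantum fields in deSitter spacetime,'' arXiv:1105.1996.

\bibitem{BeSa} M.~Beneke and A.~F.~Sanfilippo, ``On the analytic continuation and asymptotic behaviour of the two-point function in massless $\phi^4$-theory in Euclidean de Sitter space,'' arXiv:2610.17215.

\bibitem{GGRZ} B.~Garbrecht, F.~Gautier, G.~Rigopoulos and Y.~Zhu, Phys. Rev. D \textbf{91}, 063520 (2015), arXiv:1412.4893.

\bibitem{HMM} A.~Higuchi, D.~Marolf and I.~A.~Morrison, Phys. Rev. D \textbf{83}, 084029 (2011), arXiv:1012.3415.

\bibitem{KT} Y.~Korai and T.~Tanaka, ``QFT in the flat chart of de Sitter space,'' arXiv:1210.6544.

\bibitem{KS} A.~Katsevich and Z.~Sun, ``Cosmological correlators from the Euclidean sphere,'' arXiv:2610.28516.

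\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum, in \emph{Theory of Graphs}, edited by P.~Rosenstiehl (Gordon and Breach, New York, 1967), p.~215.

\bibitem{Stanley} R.~P.~Stanley, Discrete Comput. Geom. \textbf{1}, 9 (1986).

\bibitem{SP} A.~Satyanarayana and A.~Prabhakar, IEEE Trans. Reliab. \textbf{R-27}, 82 (1978).

\bibitem{CP} H.~Cancela and L.~Petingi, Discrete Appl. Math. \textbf{154}, 1885 (2006).

\bibitem{BCG} D.~Benedetti, I.~Chevyrev and R.~Gurau, ``From path integral quantization to stochastic quantization: a pedestrian's journey,'' arXiv:2603.10761.

\bibitem{MM} D.~Marolf and I.~A.~Morrison, Phys. Rev. D \textbf{84}, 044040 (2011), arXiv:1010.5327.

\bibitem{SY} A.~A.~Starobinsky and J.~Yokoyama, Phys. Rev. D \textbf{50}, 6357 (1994).

\end{thebibliography}

\end{document}
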